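\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[$F$-regular singularities without $F$-split degenerations]{Strongly $F$-regular singularities without $F$-split degenerations}
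\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\noindent
In characteristic zero, many questions about klt singularities can be reduced to questions about cones. Every klt singularity has a blow-up whose exceptional divisor is a log Fano variety, a \emph{Koll\'ar component} (Prokhorov \cite{Pr00}, Xu \cite{Xu14}). The corresponding valuation degenerates the singularity to a graded one which is again klt. There is even a canonical graded degeneration (Xu--Zhuang \cite{XZ25}).

In characteristic $p>0$, the singularities which share the good properties of klt singularities are the strongly $F$-regular ones. Blow-ups whose exceptional divisor is compatible with a Frobenius splitting are a useful tool here as well, see for instance Hacon--Witaszek \cite{HW19}. This leads to the question whether strongly $F$-regular singularities can always be reduced to cones without losing the Frobenius splitting.

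\medskip
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $(R,\m)$ be the local ring of a closed point on a variety over $k$, and assume that $R$ is strongly $F$-regular. A positive answer could take any of the following forms.

\begin{enumerate}
\item ($F$-split blow-up) There are a proper birational morphism $Y\to\Spec R$ with $Y$ normal, a prime divisor $E\subset Y$ over the closed point, and a Frobenius splitting of $Y$ compatible with $E$.
\item (Graded degeneration) There is a noetherian filtration of $R$ by $\m$-primary ideals whose associated graded ring is $F$-pure or $F$-rational.
\item (Compatible valuation) Some Frobenius splitting of $R$ preserves the maximal ideal of some valuation ring dominating $R$.
\item (Thresholds) There are $\m$-primary ideals $\fa$ for which the ratio $\fpt(\fa)/\lct(\fa)$ of the $F$-pure and the log canonical threshold is arbitrarily close to $1$.
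\end{enumerate}

Regular rings have all four properties. Property (2) holds for surfaces, since the completion of $R$ is then a linearly reductive quotient singularity \cite{LMM}. By \cite{Xu14} and \cite{Ha98}, it also holds for the reductions modulo almost all primes of a given klt singularity in characteristic zero. We know of no earlier answer in general, nor of a place where these properties are conjectured in print. Each of (1) and (2) will be seen to imply (3) when $R$ is Gorenstein. Our main result is that already (3) fails, in every characteristic and in every dimension greater than two.

\begin{theorem}\label{main}
For every $p>0$ and every $n\ge 3$ there is a strongly $F$-regular isolated hypersurface singularity $R$ of dimension $n$ over $k$ which has none of the properties {\rm (1), (2), (3)}.

If $p$ is odd, $R$ can be chosen such that moreover
\[
\fpt(\fa)\le \Big(1-\frac1p\Big)\lct(\fa)
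\]
for all $\m$-primary ideals $\fa$. Hence {\rm (4)} fails as well.
\end{theorem}

For odd $p$, a three-dimensional example is
\[
y^2z=x(x-z)\big(x-(\lambda+t)z\big)-t^N,
\]
where $\lambda$ is a supersingular Legendre parameter and $N\ge\max(9,p)$ is prime to $3p$. In particular, no lower bound on $p$ in terms of the dimension restores the picture from characteristic zero.

\medskip
Several ingredients have been used before. Supersingular elliptic curves were used by Cascini--Tanaka--Witaszek \cite{CTW18} to construct klt del Pezzo surfaces which are not $F$-split. The relation between $F$-purity and the order of vanishing of the Hasse invariant is due to Bhatt--Singh \cite{BS15}. Our three-dimensional example in characteristic two is built from Artin's double point $D_4^1$ \cite{Ar77}, which is $F$-pure although its weighted initial form is not. These results concern rings that are not strongly $F$-regular, or a single degeneration. In Theorem~\ref{main} the ring is strongly $F$-regular, and all degenerations have to be excluded.

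For odd $p$, we achieve this by showing that one weighted order function controls all valuations centered at $\m$, of arbitrary rank (Proposition~\ref{key}). This is a Frobenius version of the behaviour of weakly exceptional singularities \cite{Pr00}. The passage between splittings and log discrepancies follows Hara--Watanabe \cite{HW02}; for general valuations see Canton \cite{Ca17}.

\medskip
Sections~\ref{sec:val} and~\ref{sec:graded} show that (1) and (2) imply (3). The examples in odd characteristic are constructed in Section~\ref{sec:cones} and studied in Sections~\ref{sec:along} and~\ref{sec:thresholds}. Characteristic two is treated in Section~\ref{sec:two}. Our results do not decide whether strongly $F$-regular singularities are rational, which is known in dimension three \cite{BKR25}. They only rule out a proof based on (1) or (2).

\section{Splittings and valuations}\label{sec:val}

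Throughout, $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$ with $e\ge1$. For an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of its elements. Valuation rings may have any rank.

Let $L/k$ be a function field of transcendence degree $n$ and $\omega_L=\Omega^n_{L/k}$. The \emph{Cartier operator} $C:\omega_L\to\omega_L$ is additive and satisfies $C(z^p\eta)=zC(\eta)$. For a separating transcendence basis $y_1,\dots,y_n$ and $a\in\Z^n$ we have
\[
C\Big(y^a\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}\Big)=
\begin{cases}
y^{a/p}\,\dfrac{dy_1}{y_1}\wedge\dots\wedge\dfrac{dy_n}{y_n}&\text{if }a\in p\Z^n,\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
It preserves regular forms on smooth varieties. It commutes with $k$-automorphisms, with finite separable extensions and with the Poincar\'e residue. On canonical modules it is the trace of Frobenius. See \cite[\S1.3]{BK05}.

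If $w$ is the order of vanishing along a prime divisor on a normal model of $L$, we put
\[
A_w(\eta)=w(\eta)+1\qquad(\eta\in\omega_L),
\]
with $A_w(0)=\infty$.

\begin{lemma}\label{logorder}
We have $A_w(C\eta)\ge A_w(\eta)/p$.
\end{lemma}

\begin{proof}
Let $\eta\neq0$ and $c=\lceil A_w(\eta)/p\rceil$. Choose local coordinates $y_1,\dots,y_n$ at a general closed point of the divisor, such that the divisor is given by $y_1=0$. Since $w(\eta)\ge p(c-1)$, the form $y_1^{-p(c-1)}\eta$ is regular at this point. Hence so is $y_1^{-(c-1)}C(\eta)$, and $A_w(C\eta)\ge c$.
\end{proof}

Now let $(R,\m)$ be the local ring of a closed point on a normal Gorenstein variety of dimension $n$, with quotient field $K$. We identify $\omega_R$ with the module of forms in $\omega_K$ which are regular in codimension one, and choose a generator $\Omega$. Put
\[
\varphi:K\longrightarrow K,\qquad \varphi(z)=C(z\Omega)/\Omega .
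\]
A \emph{Frobenius splitting} of $R$ is an additive map $\psi:R\to R$ with $\psi(a^pb)=a\psi(b)$ and $\psi(1)=1$. It extends uniquely to $K$. We will use three standard facts.

\begin{itemize}
\item[(F1)] The Frobenius splittings of $R$ are the maps $z\mapsto\varphi(uz)$ with $u\in R$ and $\varphi(u)=1$. This is duality for the Frobenius morphism \cite[\S1.3]{BK05}.
\item[(F2)] (Fedder \cite{Fe83}) If $R$ is regular, the ideal $\varphi^e(uR)$ equals $R$ if and only if $u\notin\m^{[q]}$. If $R=P/(f)$ with $(P,\fM)$ regular local, it equals $R$ if and only if $uf^{q-1}\notin\fM^{[q]}$, for any lift of $u$ to $P$.
\item[(F3)] (Hochster--Huneke \cite[Theorem~3.3]{HH89}) If there is an element $c\in R$ such that $R[1/c]$ is regular and $\varphi^e(cR)=R$ for some $e$, then $R$ is strongly $F$-regular.
\end{itemize}

\begin{definition}
Let $V$ be a valuation ring of $K$ with maximal ideal $\m_V$. A Frobenius splitting $\psi$ of $R$ is \emph{compatible with $V$} if $\psi(\m_V)\subset\m_V$.
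\end{definition}

Thus (3) asks for a splitting compatible with a valuation ring which dominates~$R$.

\begin{lemma}\label{blowup}
Property {\rm (1)} implies property {\rm (3)}.
\end{lemma}

\begin{proof}
A splitting of $Y$ induces a splitting of $\Gamma(Y,\cO_Y)=R$. If it preserves the ideal of $E$, it is compatible with the valuation ring $\cO_{Y,E}$, which dominates $R$.
\end{proof}

\begin{remark}
Nothing is gained by allowing powers of Frobenius. If $\psi$ splits the $e$-th power of Frobenius and preserves $\m_V$, then $z\mapsto\psi(z^{q/p})$ is a Frobenius splitting compatible with $V$.
\end{remark}

\section{Comparison with graded degenerations}\label{sec:graded}

We keep $R$, $\Omega$ and $\varphi$ as above. A \emph{noetherian filtration by $\m$-primary ideals} is a descending sequence of ideals $(\fa_j)_{j\in\Z}$ with the following properties: $\fa_j=R$ for $j\le0$, the ideal $\fa_j$ is $\m$-primary for $j>0$, we have $\fa_i\fa_j\subset\fa_{i+j}$, and the extended Rees algebra
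\[
S=\bigoplus_{j\in\Z}\fa_j\tau^{-j}\subset R[\tau,\tau^{-1}]
\]
is finitely generated over $R$. The associated graded ring is $G=S/\tau S$.

\begin{proposition}\label{graded}
If $G$ is $F$-pure or $F$-rational, then some Frobenius splitting of $R$ is compatible with a valuation ring dominating $R$. In other words, {\rm (2)} implies~{\rm (3)}.
\end{proposition}

Since $G$ need not be Cohen--Macaulay or $\mathbb Q$-Gorenstein, we work with canonical modules and rely on the following known result.

\begin{theorem}[Ma, Smith]\label{antinil}
Let $(G,\n)$ be an equidimensional local ring, essentially of finite type over $k$, which is $F$-pure or $F$-rational. Let $C:\omega_G\to\omega_G$ be the trace of Frobenius. Then every submodule $Q\subset\omega_G$ with $C(Q)\subset Q$ satisfies $C(Q)=Q$.
\end{theorem}

This is the Matlis dual of the statement that Frobenius acts injectively on every quotient of $H^{\dim G}_\n(G)$ by a Frobenius-stable submodule. For $F$-pure rings this is proved in \cite{Ma14}. For $F$-rational rings it holds because there are no nonzero proper stable submodules \cite[Theorem~2.6]{Sm97}.

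\begin{proof}[Proof of Proposition~\ref{graded}]
In both cases $G$ is reduced. As $S[1/\tau]=R[\tau,\tau^{-1}]$ is normal and $S/\tau S$ is reduced, $S$ is normal. Let $w_1,\dots,w_r$ be the valuations of $K(\tau)$ belonging to the components of $\tau=0$. We have $w_i(\tau)=1$. Since $\fa_1\subset\tau S$, the restriction of $w_i$ to $K$ is centered at $\m$. For $\eta\in\omega_K$ put
\[
\ell_i(\eta)=A_{w_i}\Big(\eta\wedge\frac{d\tau}{\tau}\Big).
\]
The Cartier operator sends $\tau^{-j}\eta\wedge d\tau/\tau$ to $\tau^{-j/p}C(\eta)\wedge d\tau/\tau$ if $p\mid j$, and to zero otherwise. By Lemma~\ref{logorder}, we therefore have
\begin{equation}\label{ell}
\ell_i(z\eta)=w_i(z)+\ell_i(\eta),\qquad \ell_i(C\eta)\ge\ell_i(\eta)/p .
\end{equation}

The module $\tau^{-1}\omega_S$ consists of the forms in $\omega_{R[\tau,\tau^{-1}]}$ with $A_{w_i}\ge0$ for all $i$. It is stable under rescaling of $\tau$, hence graded. Thus
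\[
\tau^{-1}\omega_S=\bigoplus_{j\in\Z}\tau^{-j}W_j\wedge\frac{d\tau}{\tau},\qquad
W_j=\{\eta\in\omega_R\mid \ell_i(\eta)\ge j\text{ for all }i\}.
\]
By Lemma~\ref{logorder}, $C$ acts on
\[
Q=\tau^{-1}\omega_S/\omega_S=\bigoplus_j W_j/W_{j+1}.
\]
It maps the summand of index $pj$ to the summand of index $j$ and annihilates the other summands.

Adjunction gives an injection $Q\hookrightarrow\omega_G$, which is the Poincar\'e residue at the generic points of $G$. As $\omega_G$ is torsion-free, this injection commutes with $C$. By Theorem~\ref{antinil}, the graded module $Q/C(Q)$ vanishes at the homogeneous maximal ideal of $G$. Hence $C(Q)=Q$.

Let $a=\min_i\ell_i(\Omega)$. Then $\Omega\in W_a$ and $W_{a+1}\subset\m\Omega$. We find $u\in R$ with
\[
u\Omega\in W_{pa},\qquad C(u\Omega)\equiv\Omega \bmod W_{a+1}.
\]
So $\varphi(u)$ is a unit, and $\psi(z)=\varphi(uz)/\varphi(u)$ is a Frobenius splitting of $R$. Choose $i$ with $\ell_i(\Omega)=a$. For $z\in K$ with $w_i(z)>0$, we obtain from \eqref{ell}
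\[
w_i(\psi(z))+a=\ell_i\big(C(zu\Omega)\big)\ge\frac{w_i(z)+pa}{p}>a .
\]
Hence $\psi$ is compatible with the valuation ring of $w_i|_K$.
\end{proof}

\section{Deformations of Calabi--Yau cones}\label{sec:cones}

In Sections~\ref{sec:cones}--\ref{sec:thresholds} we assume that $p$ is odd and $n\ge3$. For a form $g$ of degree $n$ in $x_1,\dots,x_n$, the \emph{Hasse invariant} $H(g)$ is the coefficient of $(x_1\cdots x_n)^{p-1}$ in $g^{p-1}$.

\begin{lemma}\label{hasse}
There are forms $g,h$ of degree $n$ such that $g=0$ is a smooth hypersurface in $\PP^{n-1}$ and the polynomial $H(g+th)\in k[t]$ has a zero of order $\mu$ at $t=0$, where $1\le\mu\le p-2$.
\end{lemma}

\begin{proof}
The function $H$ is a homogeneous polynomial of degree $p-1$ on the space of forms. Its value at $(ax_1^2+bx_1x_2+cx_2^2)x_3\cdots x_n$ is
\[
b^{p-1}+(p-1)(p-2)\,ac\,b^{p-3}+\cdots,
\]
where all terms but the first are divisible by $ac$. If this were the $(p-1)$-th power of a linear form, setting $a=0$ and $c=0$ would show that the linear form is a multiple of $b$. But $(p-1)(p-2)\ne0$ in $k$. Hence $H$ is not such a power, and every irreducible factor $H_1$ of $H$ occurs with a multiplicity $\mu\le p-2$.

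The singular forms are the image of a vector bundle over $\PP^{n-1}$. They constitute an irreducible proper closed subset $\Sigma$. It contains $x_1\cdots x_n$, where $H=1$. So the hypersurface $H_1=0$ is different from $\Sigma$, and therefore not contained in $\Sigma$. Take for $g$ a general point of this hypersurface and for $h$ a direction transversal to it at $g$.
\end{proof}

\begin{example}
For $n=3$, one can take the Legendre family at a supersingular parameter. Then $\mu=1$, because the Deuring polynomial has simple roots \cite{Ig58}. This gives the equation in the introduction.
\end{example}

We fix $g,h$ as in Lemma~\ref{hasse} and an integer $N\ge\max(n^2,p)$ prime to $pn$. Put
\[
f=g+th+t^N,\qquad B=k[x_1,\dots,x_n,t]/(f),\qquad X=\Spec B,
\]
and let $(R,\m)$ be the local ring of $X$ at the origin.

For $1\le i\le n$, consider the affine space with coordinates $\rho$, $\theta$ and $\xi_j$ for $j\ne i$, and set $\xi_i=1$. Let $Z_i$ be the hypersurface
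\[
F:=g(\xi)+\rho^n\theta h(\xi)+\theta^N=0,
\]
and let $E_i\subset Z_i$ be given by $\rho=0$. The substitution
\[
x_j=\rho^N\xi_j,\qquad t=\rho^n\theta
\]
turns $f$ into $\rho^{nN}F$ and defines a morphism $Z_i\to X$. The group $\mu_N$ of $N$-th roots of unity acts on $Z_i$ by $(\rho,\theta,\xi)\mapsto(\zeta\rho,\zeta^{-n}\theta,\xi)$. The open subset $Z_i\smallsetminus E_i$ is the \'etale $\mu_N$-torsor $\rho^N=x_i$ over the locus $x_i\ne0$ of $X$.

\begin{lemma}\label{charts}
\leavevmode
\begin{enumerate}
\item[(i)] The schemes $E_i$, $Z_i$ and $X$ are integral, $E_i$ is smooth, and $Z_i$ is smooth along $E_i$.
\item[(ii)] The ring $R$ has an isolated singularity. In particular, it is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $g(\xi)$ is irreducible, so $\theta^N+g(\xi)$ is irreducible by Eisenstein's criterion. As $F$ is monic in $\theta$, it is irreducible too, and then so is $f$. At points of $E_i$ with $\theta\neq0$, the derivative $N\theta^{N-1}$ is nonzero. At points with $\theta=0$ we have $g(\xi)=0$, hence $dg(\xi)\ne0$. So $E_i$ is smooth. Since it is a Cartier divisor on $Z_i$, the last assertion follows.

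(ii) Suppose that the singular locus of $X$ contains an integral curve $\Gamma$ through the origin. Not all $x_j$ vanish on $\Gamma$. Take a valuation of $k(\Gamma)$ centered at the origin, choose $i$ such that $x_i$ has minimal value among the $x_j$, and extend the valuation to $k(\Gamma)(\rho)$, where $\rho^N=x_i$. Then $\rho$ has positive value and the $\xi_j=x_j/x_i$ are integral. By the equation $F=0$, the element $\theta=t/\rho^n$ is integral too. We obtain a curve in the singular locus of $Z_i$ which meets $E_i$, contradicting (i).
\end{proof}

The canonical modules of $X$ and $Z_i$ are generated by
\[
\Omega=\frac{dx_1\wedge\dots\wedge dx_n}{\partial f/\partial t},\qquad
\Omega_i=\frac{d\rho\wedge\bigwedge_{j\ne i}d\xi_j}{\partial F/\partial\theta}.
\]
The numerators differ by the factor $\pm N\rho^{nN-1}$ and the denominators by $\rho^{nN-n}$. Hence
\begin{equation}\label{pullback}
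\Omega=\pm N\rho^{n-1}\Omega_i .
\end{equation}

The monomials $x^at^j$ with $0\le j<N$ form a basis of $B$. We give each $x_l$ the weight $N$ and $t$ the weight $n$. For $0\ne u\in B$, let $v(u)$ be the least weight of a monomial occurring in $u$. As $n$ and $N$ are coprime, the part of $u$ of weight $v(u)$ has the form $t^jP(x)$, with $P$ homogeneous. On $Z_i$ we get
\begin{equation}\label{strict}
u=\rho^{v(u)}u',\qquad u'\in\cO(Z_i),\qquad u'|_{E_i}=\theta^jP(\xi)\ne0 .
\end{equation}
So $v$ extends to a valuation of $K$ centered at $\m$. For every $i$ it is the restriction of the order of vanishing along $E_i$.

\begin{proposition}\label{regular}
\leavevmode
\begin{enumerate}
\item[(i)] The ring $R$ is strongly $F$-regular.
\item[(ii)] If $u\in R$ and $\varphi(u)$ is a unit, then $v(u)\le n(p-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fM=(x_1,\dots,x_n,t)$. We have $t^N\in\fM^{[p]}$, and $(g+th)^{p-1}$ is homogeneous of degree $n(p-1)$ in the $x_j$. Therefore
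\[
f^{p-1}\equiv H(g+th)\,(x_1\cdots x_n)^{p-1}\bmod\fM^{[p]}.
\]
By (F2), we have $\varphi(uR)=R$ if and only if the image of $u$ in $R/(x_1,\dots,x_n)=k[t]/(t^N)$ has order at most $p-1-\mu$.

This holds for $u=t$ because $\mu\le p-2$. The ring $R[1/t]$ is regular by Lemma~\ref{charts}, so (F3) gives (i). For (ii) we may multiply $u$ by a unit and assume $u\in B$. Since $\mu\ge1$, a monomial $t^j$ with $j\le p-2$ occurs in $u$.
\end{proof}

\section{Splittings along valuations}\label{sec:along}

The next proposition says that every valuation ring over the closed point admits more splittings than Proposition~\ref{regular}\,(ii) allows for $R$ itself.

\begin{proposition}\label{key}
Let $V$ be a valuation ring of $K$ dominating $R$. Let $u\in R$ be nonzero with $v(u)\le n(q-1)$. Then there is an element $z\in V$ with $\varphi^e(zu)=1$.
\end{proposition}

Its proof rests on a bound for multiplicities.

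\begin{lemma}\label{mult}
Let $0\ne u\in B$ and let $u'$ be as in \eqref{strict}. At every closed point $y\in E_i$, the function $u'|_{E_i}$ vanishes to order at most $v(u)/n$.
\end{lemma}

\begin{proof}
Write $P=g^aP_1$ with $g\nmid P_1$. Put $\delta=\deg P_1$ and $j'=j+aN$. Then
\[
u'|_{E_i}=\pm\theta^{j'}P_1(\xi),\qquad v(u)=nj'+N\delta .
\]
If $\theta(y)\ne0$, the projection of $E_i$ to the $\xi$-space is \'etale at $y$, and the order is at most $\delta$.

If $\theta(y)=0$, then $\theta$ is part of a regular system of parameters of $E_i$ at $y$. The divisor $\theta=0$ is an open subset of the smooth hypersurface $T\subset\PP^{n-1}$ defined by $g$. The order of $P_1(\xi)$ on $E_i$ is at most its order on $T$. The latter is the multiplicity at $y$ of the divisor cut out by $P_1$ on $T$, and is bounded by the degree $n\delta$ of this divisor.

In both cases the order is at most $j'+n\delta$. As $N\ge n^2$, this is at most $v(u)/n$.
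\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
After multiplication by a unit, we may assume $u\in B$. Choose $i$ such that $x_j/x_i\in V$ for all $j$, and extend $V$ to a valuation ring $V'$ of $k(Z_i)$. As in the proof of Lemma~\ref{charts}, we have $\cO(Z_i)\subset V'$ and $\rho\in\m_{V'}$. So $V'$ has a center on $E_i$. Let $y$ be a closed point in the closure of the center, and let $\cO$ be the semi-local ring of $Z_i$ at the orbit of $y$ under $\mu_N$. It is regular and stable under $\mu_N$, and
\[
\cO\subset\cO_{Z_i,y}\subset V' .
\]

Let $\n$ be the maximal ideal of the local ring of $Z_i$ at a point of the orbit. By Lemma~\ref{mult}, $u'|_{E_i}$ has order at most $q-1$ there, so $u'\notin(\rho)+\n^{[q]}$. As $\rho$ is part of a regular system of parameters, this means $\rho^{q-1}u'\notin\n^{[q]}$. By (F2), the ideal
\[
C^e(\cO\,\rho^{q-1}u'\,\Omega_i)/\Omega_i\subset\cO
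\]
lies in no maximal ideal of $\cO$. Hence there is $z_0\in\cO$ with
\[
C^e(z_0\,\rho^{q-1}u'\,\Omega_i)=\Omega_i .
\]
We multiply by $\pm N\rho^{n-1}$ and use \eqref{pullback}. Since the constant lies in $\F_p$, we get
\[
C^e(z_0\,\rho^{n(q-1)}u'\,\Omega)=\Omega .
\]
By the assumption on $v(u)$, the element $z_1=z_0\rho^{n(q-1)-v(u)}$ lies in $\cO$. It satisfies $C^e(z_1u\Omega)=\Omega$. The form $\Omega$ and the function $u$ are invariant under $\mu_N$, so the average
\[
z=\frac1N\sum_{\sigma\in\mu_N}\sigma(z_1)
\]
satisfies the same equation. Finally, $z\in\cO\cap K\subset V'\cap K=V$.
\end{proof}

\begin{theorem}\label{odd}
No Frobenius splitting of $R$ is compatible with a valuation ring dominating $R$.
\end{theorem}

\begin{proof}
Let $\psi$ be a Frobenius splitting and let $V$ dominate $R$. By (F1), $\psi=\varphi(u\,\cdot\,)$ with $\varphi(u)=1$. Proposition~\ref{regular}\,(ii) gives $v(tu)\le n(p-1)$. By Proposition~\ref{key} for $e=1$, there is $z\in V$ with
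\[
\psi(zt)=\varphi(ztu)=1 .
\]
As $zt\in\m_V$, the splitting is not compatible with $V$.
\end{proof}

\section{Comparison of thresholds}\label{sec:thresholds}

Let $\fa\subset R$ be an $\m$-primary ideal. For a valuation $w$ centered at $\m$, let $w(\fa)$ be the least value of $w$ on $\fa$. The log canonical threshold is
\[
\lct(\fa)=\inf_w\frac{A_w(\Omega)}{w(\fa)},
\]
where $w$ runs through the divisorial valuations centered at $\m$. The $F$-pure threshold of Takagi--Watanabe \cite{TW04} is
\[
\fpt(\fa)=\lim_{e\to\infty}\frac{\max\{r\mid\varphi^e(\fa^r)\not\subset\m\}}{p^e}.
\]

\begin{theorem}\label{thresholds}
For every $\m$-primary ideal $\fa$ we have
\[
\frac{p}{p-1}\,\fpt(\fa)\ \le\ \frac{n}{v(\fa)}\ \le\ \lct(\fa).
\]
\end{theorem}

\begin{proof}
Suppose that $u\in\fa^r$ and that $\varphi^e(u)$ is a unit. Put $u_1=\varphi^{e-1}(u)$. By \eqref{pullback}, the function $A$ attached to the divisor $E_i$ takes the value $v(z)+n$ at $z\Omega$, for $z\in K$. Lemma~\ref{logorder} and Proposition~\ref{regular}\,(ii) yield
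\[
\frac{v(u)+n}{p^{e-1}}\le v(u_1)+n\le n(p-1).
\]
Hence $r\,v(\fa)\le n(p-1)p^{e-1}$, which proves the first inequality.

For the second, choose $u\in\fa$ with $v(u)=v(\fa)$ and put $b=\lfloor n(q-1)/v(\fa)\rfloor$. Let $w$ be a divisorial valuation centered at $\m$. Proposition~\ref{key}, applied to $u^b$, provides $z$ with $w(z)\ge0$ and $C^e(zu^b\Omega)=\Omega$. By Lemma~\ref{logorder},
\[
q\,A_w(\Omega)\ge b\,w(u)+A_w(\Omega)\ge b\,w(\fa)+A_w(\Omega).
\]
Thus $A_w(\Omega)/w(\fa)\ge b/(q-1)$, and the right hand side tends to $n/v(\fa)$.
\end{proof}

\section{Characteristic two}\label{sec:two}

For $p=2$, the inequality in Lemma~\ref{hasse} cannot hold, and we use a different construction. Let $n\ge3$, and let $(A,\m_A)$ be the local ring of $\A^n$ at the origin, with quotient field $K_0$. Put
\[
g=\begin{cases}
x_3^2+x_1^2x_2+x_1x_2^2+x_1x_2x_3&\text{if }n=3,\\
x_1^3+\dots+x_n^3+x_1\cdots x_n&\text{if }n\ge4,
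\end{cases}
\]
and
\[
f=g+t^5,\qquad R=A[t]/(f).
\]
The ring $R$ is local. We write $dx=dx_1\wedge\dots\wedge dx_n$.

\begin{theorem}\label{two}
The ring $R$ is a strongly $F$-regular isolated singularity, and no Frobenius splitting of $R$ is compatible with a valuation ring dominating $R$.
\end{theorem}

We will pass from $R$ to $A$ by taking norms. Call $D\in A$ \emph{close to $g$} if $D=\varepsilon(g+r)$ in the completion $\widehat A$, with a unit $\varepsilon$ and $r\in\m_A^5\widehat A$.

\begin{lemma}\label{resolve}
Let $D$ be close to $g$. There is a sequence of blow-ups of closed points $Y\to\Spec A$ such that the strict transform $\widetilde D$ of the divisor $D=0$ is regular, and the only pole of $dx/D$ on $Y$ is a simple pole along $\widetilde D$.
\end{lemma}

\begin{proof}
By properness, regularity may be checked over the closed point.

For $n\ge4$, the projectivized tangent cone is the Fermat cubic, which is smooth. So one blow-up suffices. Along the exceptional divisor, $dx/D$ has order $(n-1)-3\ge0$.

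For $n=3$, blow up the origin. The tangent cone is $x_3^2=0$, so it suffices to consider the charts of $x_1$ and $x_2$, which are symmetric. Put $x_2=x_1a$ and $x_3=x_1b$. The strict transform has an equation
\[
b^2+x_1a(1+a)+x_1ab+x_1^3(\cdots)=0 .
\]
On the exceptional divisor $x_1=0$ it is singular only at $b=0$, $a\in\{0,1\}$. The quadratic parts at these points are $b^2+x_1a$ and $b^2+x_1(a+1+b)$. Both define smooth conics. The second chart contributes one further point of this kind. Blowing up these three points makes the strict transform regular. Each blow-up was centered at a double point of a surface in a regular threefold, so $dx/D$ has order $2-2=0$ along every exceptional divisor.
\end{proof}

\begin{lemma}\label{ambient}
Let $D$ be close to $g$ and let $V_0$ be a valuation ring of $K_0$ dominating $A$. Then there are $e\ge1$ and $z_1\in\m_{V_0}$ with
\[
C^e\Big(z_1\frac{dx}{D}\Big)=\frac{dx}{D}.
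\]
\end{lemma}

\begin{proof}
Take $Y$ as in Lemma~\ref{resolve} and a closed point $y$ in the closure of the center of $V_0$. Let $(\cO,\n)$ be the local ring of $Y$ at $y$; then $\cO\subset V_0$. For a generator $\eta$ of $\omega_\cO$ we have
\[
dx/D=\beta\,\eta/\delta,
\]
where $\beta\in\cO$ and $\delta$ is a local equation of $\widetilde D$. The element $\delta$ is a unit or part of a regular system of parameters. In the second case, one of the coordinates $x_j$ is not divisible by $\delta$, because $\widetilde D$ has no exceptional component. In the first case, take any $j$.

For large $q$ we then have $x_j\delta^{q-1}\notin\n^{[q]}$. By (F2), there is $z_0\in\cO$ with
\[
C^e(z_0x_j\delta^{q-1}\eta)=\eta .
\]
Multiplying by $\beta/\delta$ shows that $z_1=z_0x_j\beta^{q-1}$ satisfies the required equation. It lies in $\m_{V_0}$ because $x_j$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
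We have $\partial f/\partial t=t^4$. So a singular point of $\Spec R$ satisfies $t=0$ and is a singular point of $g=0$. By Lemma~\ref{resolve}, $R$ has an isolated singularity. In particular, it is a normal domain. Its quotient field $K$ is cyclic of degree $5$ over $K_0$, and $\Omega=dx/t^4$ generates $\omega_R$.

With $\fM=(x_1,\dots,x_n,t)$ we have $f\equiv x_1\cdots x_n\bmod\fM^{[2]}$. By (F2), $\varphi(uR)=R$ if and only if the image of $u$ in $R/\m_AR=k[t]/(t^5)$ has order at most one. Taking $u=t$, we see from (F3) that $R$ is strongly $F$-regular.

Let $V$ be a valuation ring of $K$ dominating $R$.

\medskip\noindent
\emph{Claim.} If the image of $u\in R$ in $k[t]/(t^5)$ has order at most one, then there are $e\ge1$ and $z\in\m_V$ with $\varphi^e(zu^{q-1})=1$.

\medskip\noindent
Assume first that $u\in tV$. Then $u$ is not a unit, so the order is exactly one. By Weierstrass preparation, $u$ is a unit times $t+a$ in $\widehat R$, for some $a\in\m_A\widehat A$. The norm of $t+a$ is $g+a^5$. Hence $D=N_{K/K_0}(u)\in A$ is close to $g$.

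Every conjugate of $u$ lies in $u+tR\subset tV$. Therefore $D=ut^4\gamma$ with $\gamma\in V$, and
\[
\frac{dx}{D}=\frac{\Omega}{u\gamma}.
\]
We apply Lemma~\ref{ambient} to $V_0=V\cap K_0$ and multiply the resulting equation by $u\gamma$. This gives
\[
C^e\big(z_1(u\gamma)^{q-1}\Omega\big)=\Omega,
\]
so $z=z_1\gamma^{q-1}$ is as required.

In particular, the claim holds for the element $t$, say with $z=z'$. If $u\notin tV$, then $t/u\in V$ and we can take $z=z'(t/u)^{q-1}$. This proves the claim.

\medskip
Now let $\psi=\varphi(u\,\cdot\,)$ be a Frobenius splitting. Then $\varphi(uR)=R$, so the claim applies to $u$. Since $p=2$, we have $\psi^e(z)=\varphi^e(u^{q-1}z)$. Hence $1\in\psi^e(\m_V)$ for some $e$, and $\psi$ is not compatible with $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For odd $p$, take the ring of Section~\ref{sec:cones}. It is a strongly $F$-regular isolated hypersurface singularity by Lemma~\ref{charts} and Proposition~\ref{regular}, and it violates (3) by Theorem~\ref{odd}. For $p=2$, take the ring of Theorem~\ref{two}. In both cases, (1) and (2) fail by Lemma~\ref{blowup} and Proposition~\ref{graded}. The inequality between the thresholds follows from Theorem~\ref{thresholds}.
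\end{proof}

\end{document}
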